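\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cals}{\mathcal{S}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}
\newcommand{\zd}{\delta}
\newcommand{\ze}{\varepsilon}
\newcommand{\zL}{\Lambda}
\newcommand{\zO}{\Omega}
\newcommand{\kb}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}

\begin{document}

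\title{Syzygies over dimer tree algebras and cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffler and Serhiyenko conjectured that the indecomposable syzygies over a dimer tree algebra are $\tau$-rigid and reachable, so that they define cluster variables. We disprove this conjecture and determine the actual relation between syzygies and cluster variables. Every indecomposable non-projective syzygy $M$ is the Cohen-Macaulay approximation of an explicit thin, reachable $\tau$-rigid module. Thus every indecomposable object of the singularity category is represented by a cluster variable. We compute $\Hom(M,\tau M)$ in terms of paths in the quiver, and we show that $M$ is reachable whenever it is $\tau$-rigid. The conjecture turns out to hold for the standard quivers of the Grassmannians $\textup{Gr}(3,n)$, while in other families it fails for almost all syzygies. We also disprove the companion conjecture for skew group algebras.
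\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{dimer tree algebra} $A$ is the Jacobian algebra of a quiver $Q$ that is glued from oriented cycles in the pattern of a tree. These algebras were introduced by Schiffler and Serhiyenko in \cite{SS1}. They are wild in general, but they have only finitely many indecomposable syzygies, or equivalently Cohen-Macaulay modules. By \cite{SS1,SS2}, the non-projective ones are the modules $M_\zg$ indexed by the 2-diagonals $\zg$ of a polygon with a checkerboard pattern, and the singularity category of $A$ is a 2-cluster category of type $\mathbb{A}$. The passage to skew group algebras produces type $\mathbb D$ \cite{SS3}.

The algebra $A$ also categorifies the cluster algebra of $Q$. The non-initial cluster variables correspond to the indecomposable $\tau$-rigid $A$-modules that are reachable by mutation. One would like to know how the finite world of syzygies sits inside this cluster algebra, which is usually of infinite type. The modules $M_\zg$ are rigid, and Schiffler and Serhiyenko conjectured that they are $\tau$-rigid and reachable, see \cite[Section 1]{SS1}, \cite[Section 1]{SS2} and \cite[Section 6.4]{SS3}. If $A$ carries an admissible involution $\sigma$, they conjectured that even $M_\zg\oplus\sigma M_\zg$ is $\tau$-rigid \cite[Conjecture 6.9]{SS3}.

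In this paper, we show that both conjectures are false, and we prove two theorems that replace the first one. To each 2-diagonal $\zg$ we attach two intervals $I^+$ and $I^-$ in the boundary cycle of $Q$, and two projective modules $K^+$ and $K^-$. Each interval $I$ supports a thin, reachable $\tau$-rigid module $X_I$. In Theorem~\ref{thm approx}, we construct an exact sequence
\begin{equation}\label{eq intro1}
0\to K^+\to M_\zg\to X_{I^+}\to 0 .
\end{equation}
So the conjecture becomes true in the singularity category, where \emph{every indecomposable syzygy is isomorphic to the module of a cluster variable}. The sequence also gives the composition factors of $M_\zg$, which were asked for in \cite{SS1,SS2}.

In Theorem~\ref{thm tau}, we decide when $M_\zg$ itself is the module of a cluster variable. We prove that
\begin{equation}\label{eq intro2}
D\Hom_A(M_\zg,\tau M_\zg)\cong \Hom_A(K^-,K^+),
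\end{equation}
and that $M_\zg$ is reachable if and only if this space is zero. The right hand side counts nonzero paths between two explicit sets of vertices.

As applications, we show that the conjecture holds for the standard quivers of the Grassmannians $\textup{Gr}(3,n)$, and that for long chains of hexagons the proportion of $\tau$-rigid modules among the $M_\zg$ tends to zero. Section~\ref{sect examples} contains a counterexample with eight vertices that can be verified without any of the theory, a family in which the dimension of (\ref{eq intro2}) is unbounded, and a counterexample to \cite[Conjecture 6.9]{SS3}. We do not prove analogues of (\ref{eq intro1}) and (\ref{eq intro2}) for the skew group algebras.

Our proofs use the classification of \cite{SS2}. It gives the terms of the projective presentation of $M_\zg$ but not the map, and it was already remarked in \cite{SS1} that this map need not be generic. We avoid computing the map by showing that the submodule of $M_\zg$ generated outside $I^+$ vanishes in the singularity category. Reduction of syzygy categories modulo idempotent ideals was studied in \cite{SS4}. The idea of removing exterior cycles by mutation, which we use for reachability, goes back to \cite{Lu} and \cite{SS2}.

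\section{Recollections}

We work over an algebraically closed field $\kb$, with finite dimensional right modules, and we write $D=\Hom_\kb(-,\kb)$. Paths are composed from left to right. The projective and the simple module at a vertex $x$ are $P(x)$ and $S(x)$. Thus $\Hom(P(x'),P(x))$ is spanned by the paths from $x$ to $x'$. The minimal projective presentation of a module $M$ is written $P_1(M)\to P_0(M)$. We say that $x$ is a \emph{vertex of} a projective module $P$ if $P(x)$ is a summand of $P$. A module is \emph{thin} if it has dimension at most one at each vertex. The symbol $\tau$ always denotes the Auslander-Reiten translation of the module category.

\subsection{Cohen-Macaulay modules}
Let $\zL$ be a finite dimensional Jacobian algebra. It is Gorenstein of dimension at most one \cite{Am,KR}. Hence a module $M$ is Cohen-Macaulay, that is, $\Ext^1(M,\zL)=0$, if and only if it is a \emph{syzygy}, that is, a submodule of a projective module. Every module $X$ has a \emph{Cohen-Macaulay approximation}, which is an exact sequence
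\[0\to K\to L\to X\to 0\]
with $L$ a syzygy and $K$ projective \cite{AB}.

Let $\cald$ be the singularity category of $\zL$. By \cite{Bu}, it is equivalent to the stable category of syzygies, and $\zO$ is its inverse shift. If $M$ is a syzygy and $X$ is any module, then $\Hom_\cald(M,X)$ is $\Hom_\zL(M,X)$ modulo the maps that factor through a projective.

\begin{lemma}\label{lem summand}
Let $M$ be a syzygy that is a direct summand in $\cald$ of a module $X$. Then $\dim\Ext^1(M,S)\le\dim\Ext^1(X,S)$ for every simple module $S$. If equality holds for all $S$, then $X\cong M$ in $\cald$.
\end{lemma}
\begin{proof}
Take an approximation as above. Up to projective summands, we have $L\cong M\oplus L'$. The map $\Ext^1(X,S)\to\Ext^1(L,S)$ is surjective, which gives the inequality. In case of equality, $\Ext^1(L',S)=0$ for all $S$, so $L'$ is projective.
\end{proof}

\subsection{$\tau$-rigid modules and mutations}
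For two modules $M,L$ put
\[E(M,L)=\coker\big(\Hom(P_0(M),L)\to\Hom(P_1(M),L)\big).\]
Then
\begin{equation}\label{eq E}
E(M,L)\cong L\otimes_\zL\Tr M\cong D\Hom(L,\tau M),
\end{equation}
and $M$ is \emph{$\tau$-rigid} if $E(M,M)=0$. We call $M$ \emph{reachable} if it is a summand of a support $\tau$-tilting module that is connected to $\zL$ in the exchange graph \cite{AIR}. In particular, reachable modules are $\tau$-rigid.

All potentials in this paper are rigid and have finite dimensional Jacobian algebras. These properties are preserved under mutation and under restriction to full subquivers, and the quivers change by ordinary quiver mutation \cite{DWZ}. We need the following facts. Here $e$ is a sum of vertex idempotents and $\overline\zL=\zL/\zL e\zL$.

\begin{enumerate}
\item[(T1)] The support $\tau$-tilting $\overline\zL$-modules are the support $\tau$-tilting $\zL$-modules annihilated by $e$, and this identification respects mutation \cite{AIR}.
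\item[(T2)] Let $M$ be indecomposable, with $M\oplus e\zL$ $\tau$-rigid and $M\ne Me\zL$. Then $M/Me\zL$ is an indecomposable $\tau$-rigid $\overline\zL$-module. If it is reachable over $\overline\zL$, then $M$ is reachable over $\zL$. This is $\tau$-tilting reduction at $e\zL$ \cite{J,BM}.
\item[(T3)] Let $M$ be indecomposable and $\tau$-rigid, and let $k$ be a vertex of neither $P_0(M)$ nor $P_1(M)$. Then the Jacobian algebra obtained by mutation at $k$ has an indecomposable $\tau$-rigid module $M'$ whose minimal presentation has the same multiplicities as that of $M$. Moreover, $M$ is reachable if and only if $M'$ is \cite{KY,DK,AIR}.
\item[(T4)] If the quiver of $\zL$ has a reddening sequence, then $\zL$ and $0$ are connected in the exchange graph. The existence of a reddening sequence is preserved under mutation, under passing to full subquivers \cite{Mu}, and under adding a sink \cite{CL,BuM}.
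\end{enumerate}

\subsection{Dimer tree algebras}
From now on, $Q$ is a dimer tree quiver and $A$ is its algebra \cite{SS1,SS2}. Thus $Q$ is a polygon that is dissected by non-crossing diagonals into oriented cycles, which we call \emph{faces}. The sides of the polygon are the \emph{boundary arrows} and the diagonals are the \emph{interior arrows}. The \emph{dual graph} is the tree whose nodes are the faces and the boundary arrows, with one edge for each arrow of $Q$.

If $\za$ is an arrow of a face $C$, let $\za^C$ be the path that completes $\za$ to the cycle $C$. The relations of $A$ are
\[\za^C=0\ \text{ if $\za$ is a boundary arrow},\qquad \za^C=\za^{C'}\ \text{ if $\za$ lies in two faces $C,C'$}.\]
The algebra $A$ is schurian, that is, $\dim e_xAe_y\le1$ for all $x,y$ \cite[Corollary 3.31]{SS1}. Hence all non-constant cyclic paths vanish, and the potential is rigid.

\begin{lemma}\label{lem convex}
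Let $Q'$ be a union of faces that is connected in the dual graph. Every path of $Q$ with both endpoints in $Q'$ is equal in $A$ to a path in $Q'$.
\end{lemma}
\begin{proof}
Suppose that the path lies in a connected union of faces $Q''\supsetneq Q'$. Choose a face $C$ of $Q''$, not in $Q'$, that is adjacent to only one other face $C'$ of $Q''$, say along $\za$. Whenever the path visits a vertex of $C$ that is not on $\za$, it runs through all of $\za^C$. Replace each such subpath by $\za^{C'}$, remove $C$ from $Q''$, and repeat.
\end{proof}

A \emph{cycle path} is a path $\za_1\cdots\za_\ell$, with $\ell\ge2$, such that $\za_1,\za_\ell$ are boundary arrows, the other arrows are interior, and the subpaths $\za_k\za_{k+1}$ lie in pairwise distinct faces. We call these the faces of the cycle path. Its arrows are the edges of the path from $\za_1$ to $\za_\ell$ in the dual graph.

\subsection{The checkerboard polygon}
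Let $\cals$ be the checkerboard polygon of $A$, with vertices $1,\dots,2N$ in clockwise order. We write $[p,q]$ and $]p,q[$ for the closed and the open clockwise boundary arc from $p$ to $q$. A \emph{2-diagonal} $\zg=(a,b)$ joins an odd vertex $a$, its \emph{tail}, to a non-adjacent even vertex $b$, its \emph{head}. Its rotation is $R\zg=(b+1,a+1)$. The arc $]a,b[$ lies on the left of $\zg$. We say that a 2-diagonal $\zd$ \emph{enters} $\zg$ if it crosses $\zg$ from right to left, that is, if its tail is in $]b,a[$ and its head is in $]a,b[$.

For each vertex $x$ of $Q$ there is a 2-diagonal $\rho(x)$, called its \emph{radical line}. These lines cut $\cals$ into shaded and white regions, with the following properties, see \cite[Section 3]{SS1} and \cite{SS2}.

\begin{enumerate}
\item[(C1)] The crossing points of radical lines correspond to the arrows of $Q$. There is an arrow $u\to v$ if and only if $\rho(v)$ enters $\rho(u)$.
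\item[(C2)] The shaded regions correspond to the nodes of the dual graph. The region of a face has the arrows of that face as its corners. The region of a boundary arrow $\zb$ is a triangle with apex $\zb$, whose \emph{base} is an edge of $\cals$. Each end of a radical line is a side of exactly one such triangle. A shaded region lies either on the left of all radical lines that bound it, or on the right of all of them.
\item[(C3)] The white regions correspond to the cycle paths. The interior corners of a white region are the arrows of its cycle path, in order. The region meets the boundary of $\cals$ between the triangles of the first and the last arrow, in a vertex if the length of the path is odd, and in an edge if it is even.
\end{enumerate}

Each base joins the head of a line $\rho(x)$ to the tail of a line $\rho(x')$. We orient the boundary cycle of $Q$ so that $x'$ is then the successor of $x$.

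\begin{thm}[\cite{SS1,SS2}]\label{thm SS}
There is a bijection $\zg\mapsto M_\zg$ from the 2-diagonals of $\cals$ to the indecomposable non-projective syzygies over $A$, such that the following hold.

\textup{(a)} $\zO M_\zg\cong M_{R\zg}$ in $\cald$.

\textup{(b)} $\Ext^1(M_\zg,M_\zd)\ne0$ if and only if $\zd$ enters $\zg$.

\textup{(c)} $P_0(M_\zg)$ is the sum of the $P(x)$ such that $\rho(x)$ enters $\zg$, and $P_1(M_\zg)$ is the sum of the $P(x)$ such that $\zg$ enters $\rho(x)$.
\end{thm}

The presentation given in \cite[Theorem 1.1]{SS2} is indeed the minimal one. This follows from (b) and $M_{\rho(x)}=\rad P(x)$, since $\Hom(M_\zg,S(x))\cong\Ext^1(M_\zg,\rad P(x))$ and, by the 3-Calabi-Yau property, $\Ext^1(M_\zg,S(x))\cong D\Ext^1(\rad P(x),M_\zg)$. Parts (a) and (b) give
\begin{equation}\label{eq hom}
\Hom_\cald(M_\kappa,M_\zg)\ne0\quad\Longleftrightarrow\quad R\zg\text{ enters }\kappa.
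\end{equation}

\begin{remark}\label{rem sym}
Properties (C1)--(C3) and Theorem~\ref{thm SS} have two symmetries.

(a) Adding $1$ to all labels of $\cals$ reverses every 2-diagonal and the orientation of the boundary cycle of $Q$. It does not change the relation ``enters''.

(b) They remain valid if we replace $A$ by $A^{\textup{op}}$, the polygon by its mirror image with the same tails and heads, and $M_\zg$ by $\Tr M_\zg$. Indeed, the reflection reverses the relation ``enters'' and the rotation $R$. The transpose is a duality of stable syzygy categories which exchanges $P_0$ with $P_1$ and $\zO$ with $\zO^{-1}$.
\end{remark}

\section{Cluster variables from intervals}

In this section, we attach a reachable module to each interval of the boundary cycle of $Q$.

\subsection{Removing cycles by mutation}
To \emph{attach a cycle} along an arrow $\za\colon i\to j$ of a quiver means to add a path $j\to v_1\to\dots\to v_r\to i$ with $r\ge 1$ new vertices. A quiver is \emph{built on} a subquiver $\Pi$ if it is obtained from $\Pi$ by successively attaching cycles along pairwise distinct arrows.

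\begin{lemma}\label{lem prune}
\textup{(a)} Every full subquiver of a dimer tree quiver has a reddening sequence.

\textup{(b)} Let $\zL$ be a finite dimensional Jacobian algebra with rigid potential, whose quiver is built on a quiver $\Pi$ of type $\mathbb A$. Let $X$ be an indecomposable $\tau$-rigid $\zL$-module such that all vertices of $P_0(X)\oplus P_1(X)$ lie in $\Pi$. Then $X$ is reachable.
\end{lemma}
\begin{proof}
Consider the cycle that was attached last, put $v_0=j$, and mutate at $v_r,v_{r-1},\dots,v_1$ in this order. After the mutation at $v_k$ with $k\ge2$, the attached path has turned into
\[j\to v_1\to\dots\to v_{k-1}\to i,\qquad i\to v_k\to v_{k-1},\qquad v_k\to v_{k+1}\to\dots\to v_r.\]
In the last mutation, the new arrow $j\to i$ cancels $\za$. So in the end the cycle has disappeared, $\za$ is replaced by $i\to v_1\to j$, and there is a tail $v_1\to v_2\to\dots\to v_r$. Deleting $v_2,\dots,v_r$ leaves a quiver of the same kind with one cycle less. We use induction on the number of cycles.

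(a) A dimer tree quiver is built on an oriented cycle, which is of finite cluster type and hence has a reddening sequence. The tail is obtained by successively adding sinks, so the claim follows from (T4).

(b) If there are no cycles, then $\zL=\kb\Pi$ has a finite exchange graph, which is connected. Otherwise, by (T3), we may replace $\zL$ and $X$ by their mutations. Let $e=e_{v_2}+\dots+e_{v_r}$. The module $e\zL$ is supported on $v_2,\dots,v_r$. Hence $\Hom(P_1(X),e\zL)=0$, and $X\oplus e\zL$ is $\tau$-rigid. The quiver of $\zL/\zL e\zL$ is built on $\Pi$ or on a subdivision of $\Pi$, so $X/Xe\zL$ is reachable by induction. Now apply (T2).
\end{proof}

\subsection{Interval modules}
An \emph{interval} is a nonempty proper subset $I=\{y_1,\dots,y_r\}$ of vertices of $Q$ such that $y_{k+1}$ is the successor of $y_k$ on the boundary cycle. A \emph{rung} of $I$ is an arrow with exactly one endpoint in $I$. It is \emph{inward} if it ends in $I$, and \emph{outward} otherwise.

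The rungs $t_0,\dots,t_m$ are the edges of a path in the dual graph. Here $t_0$ is the boundary arrow just before $y_1$, and $t_m$ is the boundary arrow just after $y_r$. Two consecutive rungs $t_{k-1},t_k$ are the only rungs in a face $C_k$. Since $C_k$ is an oriented cycle, the rungs are alternately inward and outward. By planarity, the rungs incident to a given vertex $x$ are consecutive. Therefore
\[\ze(x)=\#\{\text{inward rungs at }x\}-\#\{\text{outward rungs at }x\}\]
lies in $\{-1,0,1\}$.

The part of $C_k$ inside $I$ is a path, possibly constant, from the end of its inward rung to the start of its outward rung. The union $\Pi$ of these paths is called the \emph{spine} of $I$. It is a full subquiver of type $\mathbb A$ with ends $y_1$ and $y_r$, and the full subquiver on $I$ is built on $\Pi$.

Let $J$ be the ideal of $A$ generated by the $e_x$ with $x\notin I$, let $A_I=A/J$, and let $e_\Pi=\sum_{x\in\Pi}e_x$. Let $Z$ be the representation of $\Pi$ with $\kb$ at every vertex and the identity on every arrow.

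We have $e_\Pi A_Ie_\Pi=\kb\Pi$. Indeed, by Lemma~\ref{lem convex} applied to $C_1\cup\dots\cup C_m$, the left hand side is spanned by paths in $\Pi$. These paths are nonzero in $A_I$, because no path $\za^C$ lies in $\Pi$, so that $Z$ extended by zero is an $A_I$-module. Consequently, the functor $-\otimes_{\kb\Pi}e_\Pi A_I$ identifies the $\kb\Pi$-modules with the $A_I$-modules that have a presentation by projectives at vertices of $\Pi$. It preserves minimal presentations, and its inverse is $X\mapsto Xe_\Pi$.

\begin{definition}
The \emph{interval module} of $I$ is $X_I=Z\otimes_{\kb\Pi}e_\Pi A_I$.
\end{definition}

Over $A_I$, the module $P_0(X_I)$ has one summand for each source of $\Pi$, and $P_1(X_I)$ has one summand for each vertex at which two arrows of $\Pi$ end.

\begin{prop}\label{prop interval}
\textup{(a)} The module $X_I$ is indecomposable and thin.

\textup{(b)} If $e$ is a sum of idempotents $e_x$ with $x\notin I$, then $X_I$ is $\tau$-rigid and reachable over $A/AeA$. In particular, this holds over $A$.

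\textup{(c)} For $x\notin I$, the dimension of $\Ext^1_A(X_I,S(x))$ is $1$ if $\ze(x)=-1$, and $0$ otherwise.
\end{prop}
\begin{proof}
(a) The module is indecomposable because $Z$ is. Let $x$ be a vertex in the part of $I$ attached along an arrow $i\to j$ of $\Pi$. Every path in $I$ from $\Pi$ to $x$ passes through $i$ or $j$, and the arrow $i\to j$ acts bijectively. So $X_Ie_x=X_Ie_iAe_x$ has dimension at most one.

(b) Over $A_I$, we have $E(X_I,X_I)=\Ext^1_{\kb\Pi}(Z,Z)=0$, and $X_I$ is reachable by Lemma~\ref{lem prune}(b). By Lemma~\ref{lem prune}(a) and (T4), both $A_I$ and $A/AeA$ are connected to $0$ in their exchange graphs. So the claim follows from (T1).

(c) Since $X_Ie_x=0$, an extension of $X_I$ by $S(x)$ is the same as a choice of a scalar $\varphi_k$ for each outward rung $t_k$ at $x$, subject to the relations that end at $x$. Put $\varphi_k=0$ for all other integers $k$. The only relations that matter are those of the inward rungs $t_k$ at $x$. If $C$ is a face containing such a rung, and $t_l$ is the other rung of $C$, then $t_k^C$ acts by $\varphi_l$. So the conditions are $\varphi_{k-1}=\varphi_{k+1}$ for each inward rung $t_k$ at $x$. There is a nonzero solution exactly when the first and the last rung at $x$ are outward, and it is then unique up to a scalar.
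\end{proof}

\section{Syzygies as Cohen-Macaulay approximations}

\subsection{The two intervals of a 2-diagonal}
Each vertex $p$ of $\cals$ lies in exactly one white region. We denote the cycle path of this region by $z(p)$.

\begin{lemma}\label{lem base}
Let $[q,q+1]$ be the base of a boundary arrow $\zb$, and let $\rho(u)$ and $\rho(v)$ be the sides of its triangle through $q$ and $q+1$, respectively. Then $\zb$ is an arrow $u\to v$, and it is the first arrow of $z(q)$.

Consequently, the first arrow of $z(p)$ has base $[p,p+1]$ if this edge is a base, and it has base $[p+1,p+2]$ otherwise.
\end{lemma}
\begin{proof}
If $q$ is odd, then $q+1$ is the head of $\rho(v)$ and lies on the left of $\rho(u)$. If $q$ is even, then $q+1$ is the tail of $\rho(v)$ and lies on the right of $\rho(u)$. In both cases $\rho(v)$ enters $\rho(u)$. The boundary of the white region at $q$ follows $\rho(u)$ to the apex and then turns onto $\rho(v)$. So the arrow next to $\zb$ in $z(q)$ is incident to $v$, which means that $\zb$ is the first arrow. The last statement now follows from (C3).
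\end{proof}

\begin{definition}\label{def K}
Let $\zg=(a,b)$ be a 2-diagonal.

(a) Let $I^+$ be the interval that starts just after the first arrow of $z(b)$ and ends just before the first arrow of $z(a)$. Define $I^-$ in the same way using the last arrows of $z(b)$ and $z(a)$.

(b) Let $K^+$ be the sum of those summands $P(x)$ of $P_0(M_\zg)$ with $x\notin I^+$. Let $K^-$ be the sum of those summands $P(x)$ of $P_1(M_\zg)$ with $x\notin I^-$.
\end{definition}

The intervals are well defined, since $a$ and $b$ are not adjacent and so $z(a)\ne z(b)$. The symmetry of Remark~\ref{rem sym}(a) preserves each of $I^+$ and $I^-$ and exchanges its two ends. The symmetry of Remark~\ref{rem sym}(b) exchanges $I^+$ and $I^-$.

For the rest of this section, we fix $\zg=(a,b)$ and write $M=M_\zg$ and $I=I^+=\{y_1,\dots,y_r\}$. The symbols $t_k,\ze,\Pi,J$ refer to $I$. By Lemma~\ref{lem base},
\begin{equation}\label{eq ends}
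\text{$\rho(y_1)$ has tail $b+1$, and $\rho(y_r)$ has head $a+1$.}
\end{equation}
Define a function $g$ on the vertices of $Q$ by starting from $\ze$, adding $1$ at $y_1$ if $t_0$ is outward, and adding $1$ at $y_r$ if $t_m$ is outward.

\begin{lemma}\label{lem g}
\textup{(a)} $x$ is a vertex of $P_1(M)$ if and only if $g(x)=-1$.

\textup{(b)} $x$ is a vertex of $P_0(M)$ if and only if $g(x)=1$ and neither $a$ nor $b$ is an endpoint of $\rho(x)$.

\textup{(c)} If $x\in I\setminus\Pi$, then $g(x)=0$. If $x\in\Pi$, then $1-g(x)$ is the number of arrows of $\Pi$ that end at $x$.
\end{lemma}
\begin{proof}
Let $h_x$ be the indicator function of the open boundary arc on the left of $\rho(x)$. If $p,q$ are boundary points that are not vertices, then $h_x(p)-h_x(q)$ is the signed number of crossings of $\rho(x)$ with any curve from $p$ to $q$. A passage from the left to the right counts $+1$.

Let $p$ and $q$ be the midpoints of the bases of $t_m$ and $t_0$. Join them by a curve that runs inside the shaded regions and passes through the crossing points $t_m,\dots,t_0$. By (C2), at each $t_k$ it crosses both lines with the same sign, and these signs alternate. If $t_m$ is inward, then its base is $[a,a+1]$ by Lemma~\ref{lem base}. So $p$ is on the left of $\rho(y_r)$ and the sign at $t_m$ is $+1$. If $t_m$ is outward, then its base is $[a+1,a+2]$ and the sign is $-1$. Hence $h_x(p)-h_x(q)=\ze(x)$.

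If $t_m$ is inward, then $p=a+\frac12$. If it is outward, then $[a,a+1]$ is not a base, so $\rho(y_r)$ is the only radical line at $a+1$. Moving $p$ to $a+\frac12$ then raises $h_{y_r}(p)$ by one and changes nothing else. The other end is symmetric, and we obtain
\[g(x)=h_x(a+\tfrac12)-h_x(b+\tfrac12).\]
Write $\rho(x)=(c,d)$. By parity, $g(x)=-1$ if and only if $a\in\,]d,c[$ and $b\in\,]c,d[$, which means that $\zg$ enters $\rho(x)$. Likewise, $g(x)=1$ if and only if $a\in[c,d]$ and $b\in[d,c]$. The line $\rho(x)$ enters $\zg$ if and only if in addition $a\neq c$ and $b\ne d$. This proves (a) and (b).

(c) A vertex of $I$ without rungs has $g(x)=0$. It lies either outside $\Pi$ or in the interior of one of the paths $C_k\cap\Pi$, so the claim holds. Now let $t_k,\dots,t_l$ be the rungs at $x\in\Pi$. Then $g(x)$ is obtained from $1$ by subtracting $1$ if $k>0$ and $t_k$ is outward, and subtracting $1$ if $l<m$ and $t_l$ is outward. These two conditions say precisely that an arrow of $C_k\cap\Pi$, respectively of $C_{l+1}\cap \Pi$, ends at $x$.
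\end{proof}

By (\ref{eq ends}), the lines $\rho(y_1),\dots,\rho(y_r)$ form a chain from the tail of $R\zg$ to its head. This has the following consequence.

\begin{lemma}\label{lem chain}
If $R\zg$ enters a 2-diagonal $\kappa$, then $\rho(y)$ enters $\kappa$ for some $y\in I$.
\end{lemma}
\begin{proof}
Write $\kappa=(c,d)$ and $\rho(y_k)=(p_k,q_k)$. By assumption, $p_1\in\,]d,c[$ and $q_r\in\,]c,d[$. Suppose that no $\rho(y_k)$ enters $\kappa$. We show by induction that
\[p_k\in[d-1,c]\quad\text{and}\quad q_k\in[d,c-1],\]
which is a contradiction for $k=r$.

The first condition holds for $k=1$, and for $k>1$ it follows from $p_k=q_{k-1}\pm1$. If $p_k\in\,]d,c[$, then the second condition holds because $\rho(y_k)$ does not enter $\kappa$. Otherwise $k>1$ and $p_k$ is an endpoint of the arc $[d-1,c]$, which contains both ends of $\rho(y_{k-1})$. Since $\rho(y_k)$ crosses $\rho(y_{k-1})$, the vertex $q_k$ lies in this arc strictly between the ends of $\rho(y_{k-1})$. So the second condition holds again.
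\end{proof}

The interval may contain a second vertex whose line starts at $b+1$. The next lemma deals with this case.

\begin{lemma}\label{lem second}
Suppose that $\rho(u)$ has tail $b+1$ for some $u\in I$ with $u\ne y_1$. Then $y_1$ is a vertex of $P_0(M)$, and $P(y_1)J=0$.
\end{lemma}
\begin{proof}
Two radical lines meet at $b+1$, so both $[b,b+1]$ and $[b+1,b+2]$ are bases. By Lemma~\ref{lem base}, the first one belongs to $t_0$, which is therefore inward, and the second one belongs to an arrow from $u$ to its predecessor on the boundary cycle. Thus
\[z(b+1)\colon\quad u=u_0\xrightarrow{\za_1}u_1\xrightarrow{\za_2}\cdots\xrightarrow{\za_\ell}u_\ell=y_1\]
with $\za_\ell=t_0$, and the $\za_k$ are the rungs of the interval $Y\subset I$ from $y_1$ to $u_1$. They are inward for odd $k$ and outward for even $k$, and $\ell\ge 3$ is odd.

The only rung of $Y$ at $y_1$ is $\za_\ell$. So it is also the only rung of $I$ at $y_1$, and $g(y_1)=1$. The line $\rho(y_1)$ has tail $b+1\ne a$, and its head is not the adjacent vertex $b$. Lemma~\ref{lem g}(b) now gives the first claim.

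For the second claim, we show that every path from $y_1$ that leaves $Y$ is zero. Let $F_k=\za_k\za_{k+1}w_k$ be the faces of $z(b+1)$. The spine of $Y$ is the path $w_{\ell-1}w_{\ell-3}\cdots w_2$. By Lemma~\ref{lem convex} applied to the union of the $F_k$, it suffices to show that
\[w_{\ell-1}w_{\ell-3}\cdots w_k\za_k=0\qquad\text{for all even }k.\]
We have $w_k\za_k=\za_{k+1}^{F_k}$. For $k=\ell-1$ this is zero, since $\za_\ell$ is a boundary arrow. For smaller $k$ it is equal to $\za_{k+1}^{F_{k+1}}=\za_{k+2}w_{k+1}$, and the claim follows by descending induction.
\end{proof}

\subsection{The approximation theorem}
We can now prove our first main result.

\begin{thm}\label{thm approx}
Let $A$ be a dimer tree algebra and $\zg$ a 2-diagonal. Let $J$ be the ideal generated by the vertices outside $I^+$. Then $M_\zg J\cong K^+$ and $M_\zg/M_\zg J\cong X_{I^+}$. Thus there is an exact sequence
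\[0\to K^+\to M_\zg\to X_{I^+}\to0,\]
and $M_\zg$ is the Cohen-Macaulay approximation of a thin, reachable $\tau$-rigid module.
\end{thm}
\begin{proof}
Put $X=M/MJ$.

\emph{Step 1: the map $M\to X$ is a split monomorphism in $\cald$.} The submodule $MJ$ is a syzygy whose top is supported outside $I$. If $M_\kappa$ is a summand of $MJ$, then no $\rho(y)$ with $y\in I$ enters $\kappa$, by Theorem~\ref{thm SS}(c). Lemma~\ref{lem chain} and (\ref{eq hom}) give $\Hom_\cald(M_\kappa,M)=0$. So the first map in the triangle $MJ\to M\to X\to MJ[1]$ is zero, which proves the claim.

Since $M$ is indecomposable, we can write $X=X'\oplus X''$, where $X'$ is an indecomposable module that has $M$ as a summand in $\cald$.

\emph{Step 2: $X''$ is projective over $A_I$.} Tensoring the minimal presentation of $M$ with $A_I$ gives a presentation of $X$ over $A_I$. The $A_I$-modules are closed under extensions in $\textup{mod}\,A$. Together with Lemma~\ref{lem summand}, this gives
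\begin{equation}\label{eq ext}
\dim\Ext^1(X,S(y))\le\dim\Ext^1(M,S(y))\le\dim\Ext^1(X',S(y))\qquad\text{for }y\in I.
\end{equation}
Hence $\Ext^1(X'',S(y))=0$ for all $y\in I$.

\emph{Step 3: $X'$ is supported at $y_1$ and at $y_r$.} The 2-diagonals that enter $\kappa=(b+3,b)$ are exactly those with tail $b+1$, and $R\zg$ is one of them. By (\ref{eq hom}), we have $\Hom_\cald(M_\kappa,M)\ne0$, and hence $\Hom_A(M_\kappa,X')\ne0$. So $X'$ is supported at a vertex $u$ of $P_0(M_\kappa)$. Then $u\in I$, and $\rho(u)$ has tail $b+1$.

Suppose that $X'$ is not supported at $y_1$. Then $u\ne y_1$, and Lemma~\ref{lem second} applies. The simple module $S(y_1)$ occurs in the top of $M$, hence in the top of $X$, and hence in the top of $X''$. By Step 2, the module $P(y_1)/P(y_1)J=P(y_1)$ is a summand of $X''$. So $M$ has a nonzero projective quotient, a contradiction. The claim for $y_r$ follows by Remark~\ref{rem sym}(a).

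\emph{Step 4: $X\cong X_I$.} By Lemma~\ref{lem g}, the presentation of $X$ in Step 2 involves only vertices of $\Pi$, and the top of $X$ is a sum of simple modules at distinct sources of $\Pi$. So $X'$ is induced from the indecomposable $\kb\Pi$-module $X'e_\Pi$. By Step 3, the support of this module contains both ends of $\Pi$. Therefore it is $Z$, and $X'\cong X_I$. All sources of $\Pi$ already occur in the top of $X_I$, and so $X''=0$.

\emph{Step 5: $MJ\cong K^+$.} We now have $\dim\Ext^1(X,S(x))=\dim\Ext^1(M,S(x))$ for all vertices $x$. For $x\in I$ this is (\ref{eq ext}), and for $x\notin I$ it follows from Proposition~\ref{prop interval}(c) and Lemma~\ref{lem g}(a). By Lemma~\ref{lem summand}, the split monomorphism $M\to X$ is an isomorphism in $\cald$. So the syzygy $MJ$ is zero in $\cald$, that is, it is projective.

For a simple module $S$, the map $\Ext^1(X,S)\to\Ext^1(M,S)$ is thus surjective, and by dimension it is bijective. Hence the sequence
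\[0\to\Hom(X,S)\to\Hom(M,S)\to\Hom(MJ,S)\to0\]
is exact. So the top of $MJ$ is the part of the top of $M$ outside $I$, and $MJ\cong K^+$.
\end{proof}

\section{$\tau$-rigidity and reachability of syzygies}

\subsection{The position of $K^+$ and $K^-$}
Let $\zg=(a,b)$ be a 2-diagonal. Let $D_1,\dots,D_h$ be a shortest path in the dual graph from a face of $z(a)$ to a face of $z(b)$, and let $s_k$ be the arrow shared by $D_k$ and $D_{k+1}$. Let $y$ be the vertex at which the two arrows of $z(a)$ in $D_1$ meet, and define the vertex $y'$ of $D_h$ in the same way using $z(b)$.

There is a curve from $a$ to $b$ in $\cals$ that starts in the white region of $a$, crosses $\rho(y)$ into $D_1$, passes through the points $s_1,\dots,s_{h-1}$ inside the shaded regions, and crosses $\rho(y')$ into the white region of $b$. If $x$ is a vertex of $P_0(M_\zg)\oplus P_1(M_\zg)$, then $\rho(x)$ crosses this curve an odd number of times.

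\begin{lemma}\label{lem position}
Every vertex of $K^+\oplus K^-$ is an endpoint of one of the arrows $s_k$, and it lies outside $I^+\cup I^-$.
\end{lemma}
\begin{proof}
By Remark~\ref{rem sym}(b), it suffices to treat $K^+$. If $h=1$, then $P_0(M_\zg)\oplus P_1(M_\zg)$ has at most two summands, so $P_0(M_\zg)$ is indecomposable. Its vertex lies in $I^+$, because $X_{I^+}$ is a quotient of $M_\zg$. Thus $K^+=0$.

Let $h\ge2$. By minimality, $s_1$ is not an arrow of $z(a)$, so it is not incident to $y$. The rungs of $I^+$ are, in order, the arrows of $z(a)$ up to the one that ends at $y$, then $s_1,\dots,s_{h-1}$, and then the arrows of $z(b)$ from the one that ends at $y'$ back to the first. So $y$ lies on exactly one rung, and that rung ends at $y$. If $y\notin I^+$, then the rung is outward and $g(y)=-1$. Hence $y$ is not a vertex of $K^+$, and neither is $y'$. The curve above now shows that every vertex of $K^+$ lies on some $s_k$.

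Each $s_k$ is also a rung of $I^-$. Both intervals run in the same direction along the boundary cycle, from an arrow of $z(b)$ to an arrow of $z(a)$. Therefore they lie on the same side of the path $D_h,\dots,D_1$, and they contain the same endpoint of $s_k$.
\end{proof}

Our second main result determines the syzygies that are cluster variables.

\begin{thm}\label{thm tau}
Let $A$ be a dimer tree algebra and $\zg$ a 2-diagonal. Then
\[D\Hom_A(M_\zg,\tau M_\zg)\cong\Hom_A(K^-,K^+).\]
Moreover, the following are equivalent.

\textup{(a)} $M_\zg$ is $\tau$-rigid.

\textup{(b)} $M_\zg$ is reachable, and so corresponds to a cluster variable.

\textup{(c)} Every path from a vertex of $K^+$ to a vertex of $K^-$ is zero in $A$.
\end{thm}
\begin{proof}
Write $M=M_\zg$ and $X=X_{I^+}$. Theorem~\ref{thm approx} and the snake lemma give an exact sequence
\[\Hom(M,M)\to\Hom(M,X)\to E(M,K^+)\to E(M,M)\to E(M,X)\to0.\]
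The first map is surjective, because $\Ext^1(M,K^+)=0$. By Lemma~\ref{lem g}, the minimal presentation of $M$ becomes the minimal presentation of $X$ after tensoring with $A_{I^+}$. Since $X$ is $\tau$-rigid over $A_{I^+}$, we get $E(M,X)=0$. Hence
\begin{equation}\label{eq EK}
E(M,M)\cong E(M,K^+)\cong K^+\otimes_A\Tr M.
\end{equation}
By Remark~\ref{rem sym}(b), Theorem~\ref{thm approx} also applies to $\Tr M$. It gives an exact sequence of left modules
\[0\to\Hom_A(K^-,A)\to\Tr M\to X^-\to0,\]
where $X^-$ is supported in $I^-$. Lemma~\ref{lem position} shows that $K^+\otimes_AX^-=0$. Since $K^+$ is projective, it follows that
\[K^+\otimes_A\Tr M\cong K^+\otimes_A\Hom_A(K^-,A)\cong\Hom_A(K^-,K^+).\]
With (\ref{eq E}), this proves the formula and the equivalence of (a) and (c).

Clearly (b) implies (a). Conversely, assume (a), and write $K^+=eA$. By (\ref{eq EK}), the module $M\oplus eA$ is $\tau$-rigid. We have $MeA\subset MJ$ because $e\in J$, and equality holds because $MJ\cong eA$. So $M/MeA=X$, and this module is reachable over $A/AeA$ by Proposition~\ref{prop interval}(b). Now (T2) gives (b).
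\end{proof}

\subsection{Applications}
The first consequences are immediate from Theorems~\ref{thm approx} and~\ref{thm tau} and the fact that $A$ is schurian.

\begin{corollary}
Let $A$ be a dimer tree algebra.

\textup{(a)} The $N(N-2)$ modules $X_{I^+}$ correspond to pairwise distinct cluster variables. They form a complete list of the indecomposable objects of the singularity category.

\textup{(b)} The composition factors of $M_\zg$ are those of $X_{I^+}$ together with those of $K^+$.

\textup{(c)} The dimension of $\Hom(M_\zg,\tau M_\zg)$ is the number of pairs $(x,x')$ such that $x$ is a vertex of $K^+$, $x'$ is a vertex of $K^-$, and there is a nonzero path from $x$ to $x'$.\qed
\end{corollary}

The \emph{zigzag quiver} has vertices $1,\dots,n$ and arrows $k\to k+1$ and $k+2\to k$. For even $n$, it is the mutable part of the standard quiver of $\textup{Gr}(3,\frac n2+4)$.

\begin{corollary}
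Over the dimer tree algebra of a zigzag quiver, every indecomposable syzygy is $\tau$-rigid and reachable.
\end{corollary}
\begin{proof}
Projective modules are reachable, so consider $M_\zg$ and suppose that $K^+$ and $K^-$ are both nonzero. The arrows $s_1,\dots,s_{h-1}$ are those of a path $k\to k+1\to\dots\to l$, and $\{y,y'\}=\{k-1,l+1\}$. For $k<j<l$, the line $\rho(j)$ crosses the curve above twice. So by Lemma~\ref{lem position}, the vertices of $K^+\oplus K^-$ are $k$ and $l$, and both lie outside $I^+$. In particular $l\ge k+2$. The only rung of $I^+$ at $k$ is the inward rung $k\to k+1$. Hence $K^+=P(k)$ and $K^-=P(l)$. A path from $k$ to $l$ either repeats a vertex or starts with $k\to k+1\to k+2$. It is zero in both cases, since $k+2\to k$ is a boundary arrow.
\end{proof}

In other families the conjecture fails for almost all syzygies.

\begin{corollary}
Let $Q$ be a chain of $n$ oriented hexagons in which the two interior arrows of each inner hexagon are opposite sides. Then the proportion of $\tau$-rigid modules among the $M_\zg$ is $O(1/n)$.
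\end{corollary}
\begin{proof}
Suppose that $h\ge5$. Of the two rungs $s_2,s_3$ of $I^+$, let $x$ be the start of the inward one and $x'$ the end of the outward one. These vertices lie outside $I^+\cup I^-$, and each lies on a single rung. They are not vertices of $z(a)$ or $z(b)$, so their radical lines do not pass through $a$ or $b$. By Lemma~\ref{lem g}, $x$ is a vertex of $K^+$ and $x'$ is a vertex of $K^-$. The face $D_3$ contains a path of length $4$ from $x$ to $x'$. It is nonzero, because all relations have length $5$. So $M_\zg$ is not $\tau$-rigid.

Each hexagon is a face of six cycle paths, so the number of 2-diagonals with $h\le4$ is $O(n)$. On the other hand, $Q$ has $4n+2$ boundary arrows. Hence $N\ge2n+1$, and there are $N(N-2)\ge4n^2-1$ 2-diagonals in total.
\end{proof}

\section{Examples}\label{sect examples}

\subsection{A counterexample with eight vertices}\label{ex eight}
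The following computation does not depend on the previous sections. Let $A$ be the dimer tree algebra of the quiver
\[\xymatrix{2\ar[r]&3\ar[d]&4\ar[l]\\ 1\ar[u]&0\ar[l]\ar[r]&5\ar[u]\ar[d]\\ &7\ar[u]&6\ar[l]}\]
We write a path as the sequence of its vertices. The relations are $0123=0543$ and $5430=5670$, together with the vanishing of the paths
\[1230,\quad 2301,\quad 3012,\quad 4305,\quad 3054,\quad 6705,\quad 7056,\quad 0567.\]
Let $M$ be the submodule of $P(2)\oplus P(5)$ generated by $m_3=23+543$ and $m_7=567$. It is a syzygy, with basis
\[m_3,\quad m_7,\quad 230,\quad 5430,\quad 54301,\quad 2305,\quad 23056.\]
An endomorphism of $M$ multiplies $m_3$ and $m_7$ by scalars. These scalars are equal, because $m_3\cdot301=54301=m_7\cdot701$. So $\End M=\kb$, and $M$ is indecomposable.

We have $P_0(M)=P(3)\oplus P(7)$. The kernel of the projective cover lies in $\rad^2P_0(M)$. It contains $301-701$ and $705$, which are not in $\rad^3P_0(M)$. So $P(1)\oplus P(5)$ is a summand of $P_1(M)$. The map $\Hom(P_0(M),M)\to\Hom(P_1(M),M)$ therefore has a source of dimension two, a kernel of dimension one, and a target of dimension at least two. It is not surjective, and $M$ is not $\tau$-rigid.

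In the notation of Definition~\ref{def K}, we have $I^+=\{7,0\}$, $K^+=P(3)$ and $K^-=P(5)$. The approximation sequence is
\[0\to P(3)\to M\to\begin{smallmatrix}7\\0\end{smallmatrix}\to0,\]
and $D\Hom(M,\tau M)$ is spanned by the path $305$.

\subsection{Unbounded failure of $\tau$-rigidity}
For $n\ge 2$, extend the previous quiver to a fan of $2n-1$ quadrilaterals around the vertex $0$. Its boundary cycle is $0,1,\dots,4n-1$, and its arrows at $0$ are $0\to4k-3$ and $4k-1\to0$ for $1\le k\le n$. The cycle paths
\[0\to1\to2\qquad\text{and}\qquad 4n-2\to4n-1\to0\]
have even length, so each of their white regions contains an odd and an even vertex of $\cals$. There are thus two 2-diagonals that join these regions. For one of them, $\zg$, we have $I^+=\{4n-1,0\}$ and $I^-=\{0,1\}$. Lemmas~\ref{lem g} and~\ref{lem position} give
\[K^+=\bigoplus_{k=1}^{n-1}P(4k-1),\qquad K^-=\bigoplus_{k=2}^{n}P(4k-3).\]
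All paths of length two are nonzero in $A$. Hence $\dim\Hom(M_\zg,\tau M_\zg)=(n-1)^2$, although $\Ext^1(M_\zg,M_\zg)=0$.

\subsection{A counterexample for skew group algebras}
Let $A$ be the algebra of \cite[Section 7.1]{SS3}, given by the quiver
\[\xymatrix@R15pt{
4\ar[rr]&&3\ar[ld]\ar[rr]&&5\ar[ld]\\
&1\ar[lu]\ar[rr]\ar[ld]&&2\ar[ld]\ar[lu]\\
4'\ar[rr]&&3'\ar[lu]\ar[rr]&&5'\ar[lu]}\]
The involution $\sigma$ fixes $1$ and $2$ and exchanges primed and unprimed vertices. The indecomposable syzygy $M=\rad P(3)$ has the basis
\[31,\quad 35,\quad 312,\quad 314',\quad 3123'.\]
The module $\sigma M=\rad P(3')$ has the minimal presentation $P(4')\oplus P(2)\to P(1)\oplus P(5')$. So $E(\sigma M,M)$ is the cokernel of a map $\kb\to\kb^2$, and $M\oplus\sigma M$ is not $\tau$-rigid. This disproves \cite[Conjecture 6.9]{SS3}. If the characteristic of $\kb$ is not $2$, then $M$ induces an indecomposable syzygy over the skew group algebra, and by \cite[Proposition 6.8]{SS3} that syzygy is not $\tau$-rigid.

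\end{document}
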